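\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pCY}{\operatorname{pre-CY}_d}
\newcommand{\Ahat}{\widehat{A_{\infty}}_d}
\newcommand{\nec}{\circ_{\mathrm{nec}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Pre-Calabi-Yau morphisms and spans of $A_{\infty}$-categories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

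\begin{document}
\maketitle
\hrulefill
\begin{abstract}
We give a short proof of M.~Boucrot's theorem that a $d$-pre-Calabi-Yau morphism $\MA\to\MB$ determines, functorially, an $A_\infty$-structure on $\MA\oplus\MB^*[d-1]$ with $A_\infty$-morphisms to $\MA\oplus\MA^*[d-1]$ and $\MB\oplus\MB^*[d-1]$. We read the morphism as a generating function. The span then comes from one identity between cyclic forms, and functoriality from one induction on the length of words. The argument needs no finiteness assumption and works over any field.
\end{abstract}
\hrulefill

\tableofcontents

\section{Introduction}

Pre-Calabi-Yau structures are noncommutative versions of shifted Poisson structures. Their theory is developed by M.~Kontsevich, A.~Takeda and Y.~Vlassopoulos in \cite{ktv}, and earlier forms of the notion are due to T.~Tradler and M.~Zeinalian \cite{tz} and to P.~Seidel \cite{seidel}. A $d$-pre-Calabi-Yau structure on $\MA$ yields an $A_\infty$-structure on $\MA\oplus\MA^*[d-1]$, which is cyclic for the natural bilinear form.

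The two summands have opposite variance, so a morphism $\MA\to\MB$ should give a span rather than a map. D.~Fern\'andez and E.~Herscovich constructed such spans for morphisms of double Poisson dg algebras in \cite{fh}. For the general pre-Calabi-Yau morphisms of \cite{ktv} and \cite{lv}, M.~Boucrot proved the following result \cite[Theorem 1]{bou}.

\begin{theoreme}\label{thm:main}
There is a functor $\mathcal P:\pCY\to\Ahat$ with the following values. The image of a $d$-pre-Calabi-Yau category $\MA$ is the $A_\infty$-category $\MA\oplus\MA^*[d-1]$ of \cite{ktv}. The image of a $d$-pre-Calabi-Yau morphism $\MA\to\MB$ is an $A_\infty$-structure on $\MA\oplus\MB^*[d-1]$ together with $A_\infty$-morphisms
\[
\begin{tikzcd}[column sep=small]
&\MA\oplus\MB^*[d-1]\arrow[dl,"\varphi_{\MA}"']\arrow[dr,"\varphi_{\MB}"]&\\
\MA\oplus\MA^*[d-1]&&\MB\oplus\MB^*[d-1].
\end{tikzcd}
\]
\end{theoreme}

The only earlier proof that we know is the one in \cite{bou}. It introduces a mixed necklace Lie algebra and compares necklace and Gerstenhaber brackets through a long computation of signs. It then checks the Stasheff identities, the equations for the legs and the equations for the composition by separate cancellations of diagrams.

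We keep the constructions of \cite{bou} and replace all of these verifications. In terms of cyclic forms, the equation defining a pre-Calabi-Yau morphism is $\varphi_\MA^*M_\MA=\varphi_\MB^*M_\MB$. Identity \eqref{eq:key} shows that the difference of its two sides is exactly the failure of $\varphi_\MA$ and $\varphi_\MB$ to satisfy the $A_\infty$-morphism equations. The Stasheff identities on $\MA\oplus\MB^*[d-1]$ are then inherited from the two ends of the span, and functoriality follows by induction on length. The argument also gives a converse (Proposition~\ref{prop:span}) and shows that the composite span is a fibre product (Proposition~\ref{prop:fibre}).

The idea comes from Hamilton-Jacobi theory: a Hamiltonian vector field is tangent to a Lagrangian submanifold on which the Hamiltonian vanishes. The closest model is Th.~Voronov's theory of thick morphisms of supermanifolds \cite{vor1,vor2}. There, homotopy Poisson structures are related by a generating function subject to a Hamilton-Jacobi equation, and generating functions are composed by iteration. The use of cyclic words as noncommutative functions is due to Kontsevich (see \cite{ks}), and it is applied to pre-Calabi-Yau structures in \cite{ikv,ktv}. These works motivate the proof, but none of their theorems is used in it.

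The article is organized as follows. Section~\ref{sec:not} contains our conventions, and Section~\ref{sec:ainf} an elementary lemma on $A_\infty$-morphisms. In Section~\ref{sec:pcy} we write the definitions of pre-Calabi-Yau categories and their morphisms in terms of cyclic forms. Theorem~\ref{thm:main} is proved in Subsections~\ref{sub:span} and~\ref{sub:functor}. Subsection~\ref{sub:compl} contains two complements that the proof does not need.

\section{Notations and conventions}\label{sec:not}

We fix a field $\Bbbk$ and an integer $d$. A graded quiver $E$ has a set of objects and graded vector spaces ${}_xE_y$ of arbitrary dimension, whose homogeneous elements we call \emph{letters}. A \emph{word} from $x_0$ to $x_n$ is a tensor $z_1\cdots z_n\in{}_{x_0}E_{x_1}\otimes\dots\otimes{}_{x_{n-1}}E_{x_n}$ with $n\geq1$. It is \emph{closed} if $x_0=x_n$. The words span a quiver $TE$. A map $TE\to E'$ always lies over a map between the sets of objects. A map $E\to E'$ is regarded as a map $TE\to E'$ that vanishes on words of length at least $2$. A sum involving $w_1,w_2,w_3$ runs over all decompositions $w=w_1w_2w_3$ in which $w_2$ is nonempty; $w_1$ and $w_3$ may be empty.

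We follow the Koszul sign rule, in the form of the even rules principle of \cite[\S1.7]{dm}. To state or check a multilinear identity, one may replace its arguments $z_i$ by $\lambda_iz_i$, where the $\lambda_i$ are free graded-commuting scalars of degree $-|z_i|$. The coefficient of $\lambda_1\cdots\lambda_n$ is the identity with all its signs. \emph{We therefore take the given letters to be of degree $0$.} A Koszul sign can then arise only by exchanging two values of maps of odd degree. This happens once, in \eqref{eq:odd}.

Given quivers $\MA$, $\MB$ and a map $F_0:\MO_\MA\to\MO_\MB$ between their sets of objects, let $L_{\MA\MB}=\MA[1]\oplus\MB^*[d]$ be the quiver with objects $\MO_\MA$ and
\[
{}_x(L_{\MA\MB})_y={}_x\MA_y[1]\oplus({}_{F_0y}\MB_{F_0x})^*[d],
\]
where $*$ is the graded dual. It is the shift of $\MA\oplus\MB^*[d-1]$. We denote the projections onto the two summands by $\pi^+$ and $\pi^-$, and we write $z^\pm=\pi^\pm z$. For $\MB=\MA$ and $F_0=\id$ we write $L_\MA$.

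We identify $\MA^*[d]$ with $(\MA[-d])^*$. Changing the signs in this identification only rescales the homogeneous components of $\MA^*$. Let $\sigma=s_{d+1}:\MA[-d]\to\MA[1]$ be the shift. The pairing $\operatorname{ev}\circ(\id\otimes\sigma^{-1})$ of $\MA^*[d]$ with $\MA[1]$ extends to a graded symmetric form $\la-,-\ra$ of degree $d+1$ on $L_\MA$, for which both summands are isotropic. The \emph{natural bilinear form} is the graded antisymmetric form
\[
\omega(z,z')=\la z^+,z'^-\ra-\la z^-,z'^+\ra .
\]
Linear functionals separate vectors, so both forms have zero kernel.

\section{\texorpdfstring{$A_\infty$-categories}{A-infinity-categories}}\label{sec:ainf}

For $f:TE\to E'$ of degree $0$, and $m:TE\to E$ of degree $1$ over the identity, put
\[
\hat f(w)=\sum_{k\geq 1}\ \sum_{w=u_1\cdots u_k}f(u_1)\cdots f(u_k),
\qquad
\hat m(w)=\sum w_1\,m(w_2)\,w_3 .
\]
Juxtaposition of maps denotes ordinary composition. We have $\widehat{g\hat f}=\hat g\hat f$.

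\begin{definition}
The map $m$ is an \emph{$A_\infty$-structure} (on $E[-1]$) if $m\hat m=0$. For any maps $m$ on $E$ and $m'$ on $E'$ of degree $1$, the \emph{defect} of $f$ is
\[
Df=f\hat m-m'\hat f .
\]
When $m$ and $m'$ are $A_\infty$-structures, $f$ is an \emph{$A_\infty$-morphism} if $Df=0$. The composite of $A_\infty$-morphisms $f$ and $g$ is $g\hat f$.
\end{definition}

\begin{lemma}\label{lem:defect}
Let $E,E',E''$ carry arbitrary maps $m,m',m''$ of degree $1$, and let $f:TE\to E'$ and $g:TE'\to E''$ have degree $0$.
\begin{enumerate}
\item[(a)] If $Df=0$, then $\hat f\hat m=\hat m'\hat f$.
\item[(b)] If $Dg=0$ and $Df$ vanishes on the words shorter than $w$, then $D(g\hat f)(w)=g(Df(w))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Collect the terms of $\hat f\hat m(w)$ and $\hat m'\hat f(w)$ according to the subword $w_2$ that produces the letter of degree $1$. With $\hat f$ preserving empty words, this gives
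\[
(\hat f\hat m-\hat m'\hat f)(w)=\sum\hat f(w_1)\,Df(w_2)\,\hat f(w_3),
\]
which proves (a). In (b), this sum reduces to the letter $Df(w)$, and $D(g\hat f)=g(\hat f\hat m-\hat m'\hat f)$ because $m''\hat g=g\hat m'$.
\end{proof}

\begin{definition}
A \emph{cyclic form} on $E$ is a homogeneous linear functional $S$ on closed words of length at least $2$ such that $S(uv)=S(vu)$. Given a cyclic form $S$ on $E'$ and $f:TE\to E'$ of degree $0$, its \emph{pullback} is $(f^*S)(c)=\sum S(f(u_1)\cdots f(u_k))$. Here the closed word $c$ is written on a circle, and the sum is over all ways of cutting it into $k\geq2$ nonempty arcs $u_1,\dots,u_k$.
\end{definition}

Let $wz$ be a closed word with last letter $z$. Singling out the arc that contains $z$, and using cyclicity, we get
\begin{align}
(f^*S)(wz)&=\sum S\big(\hat f(w_2)\,f(w_3zw_1)\big),\label{eq:pull}\\
S(\hat m(w)\,z)&=\sum S\big(w_3zw_1\,m(w_2)\big).\label{eq:rot}
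\end{align}

\section{Pre-Calabi-Yau categories}\label{sec:pcy}

The definitions in this section are those of \cite{ktv} and \cite[Section 4]{bou}, with the diagrams written as formulas.

\subsection{Discs and cyclic forms}\label{sub:discs}

Fix $F_0:\MO_\MA\to\MO_\MB$. A \emph{cochain} $S$ from $\MA$ to $\MB$ is a homogeneous element of the space denoted by $\operatorname{Multi}^\bullet_{d}(\MA,\MB)^{C_{\lg(\bullet)}}$ in \cite{bou}. Explicitly, for $n\geq1$ and possibly empty words $u_i$ of $\MA[1]$ from $x_i$ to $y_i$, it gives an element
\[
S(u_1;\dots;u_n)\in\bigotimes_{i=1}^n{}_{F_0x_i}\MB_{F_0y_{i+1}}[-d]\qquad(y_{n+1}=y_1),
\]
multilinear in the letters and equivariant under cyclic permutations. It is drawn as a disc with $n$ outputs, whose inputs are the letters of the $u_i$. As in \cite{bou}, a disc with a single output must have an input, so every disc has at least two legs.

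We contract the outputs with letters $f_i$ of $\MB^*[d]$ and set
\[
S(u_nf_{n-1}u_{n-1}\cdots f_1u_1f_n)=(f_1\otimes\dots\otimes f_n)\,S(u_1;\dots;u_n).
\]
By equivariance, this extends uniquely to a cyclic form on $L_{\MA\MB}$ that vanishes on words with all letters in $\MA[1]$. The form determines the cochain, since products of functionals separate tensors. We use the same symbol for both.

Leaving one leg open gives maps $\partial^+S:TL_{\MA\MB}\to\MB[1]$ and $\partial^-S:TL_{\MA\MB}\to\MA^*[d]$, characterized by
\begin{equation}\label{eq:partial}
S(wz)=\la\partial^-S(w),z^+\ra+\la\partial^+S(w),z^-\ra .
\end{equation}
Both exist without any finiteness assumption. For $\partial^+S$, contract all outputs but the last and apply $\sigma$ to that one. The value $\partial^-S(w)$ is the functional $(-1)^{(d+1)(|S|+d+1)}S(w\,\sigma(-))$. These maps are the discs with a bold output and with a bold input of \cite{bou}, and they have the degree $|S|-d-1$ of $s_{d+1}S$. Since every disc has an output,
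\begin{equation}\label{eq:triang}
\partial^-S(a)=0\qquad\text{for every letter $a$ of }\MA[1].
\end{equation}

A \emph{diagram} is a planar tree of discs in which each internal edge joins an output to an input. Its value is the composite of the maps in its discs, with the shift $\sigma$ on each internal edge. After contracting the free outputs, it is computed as follows. Choose a root disc and work from the leaves towards it. A disc $S$ whose other legs carry the word $u$ passes on the letter $\partial^+S(u)$ if its leg towards the root is an output, and $\partial^-S(u)$ if that leg is an input. Finally, evaluate the root disc on the closed word it receives.

If $s_{d+1}S$ has degree $0$ for all discs but at most one, the value does not depend on the root. Indeed, by \eqref{eq:partial} the root can be moved across an edge:
\[
S'\big(v\,\partial^+S(u)\big)=\la\partial^-S'(v),\partial^+S(u)\ra=S\big(u\,\partial^-S'(v)\big).
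\]

\subsection{Pre-Calabi-Yau structures}

\begin{definition}
A \emph{$d$-pre-Calabi-Yau structure} on $\MA$ is a cochain $M$ from $\MA$ to $\MA$, over the identity, such that $s_{d+1}M$ has degree $1$ and $M\nec M=0$. The necklace product is the sum of the diagrams with two discs, rooted at the disc that receives the internal edge:
\[
(M\nec M)(c)=\sum_{(u,v)}M\big(v\,\partial^+M(u)\big),
\]
where $(u,v)$ runs over the ordered pairs of complementary nonempty arcs of $c$. In characteristic different from $2$, the condition is the Maurer-Cartan equation for the necklace bracket.
\end{definition}

Put $m_\MA=\partial^+M-\partial^-M:TL_\MA\to L_\MA$. By \eqref{eq:partial}, this map is characterized by
\begin{equation}\label{eq:ham}
M(wz)=\omega(m_\MA(w),z).
\end{equation}
Thus $m_\MA$ is cyclic for $\omega$, and its component in $\MA[1]$ is $M$ with all outputs but the last dualized. It is the structure on $\MA\oplus\MA^*[d-1]$ of \cite{ktv}. We include the proof that it satisfies the Stasheff identities.

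\begin{proposition}\label{prop:objects}
We have $M\nec M=0$ if and only if $m_\MA\hat m_\MA=0$.
\end{proposition}
\begin{proof}
Write $m=m_\MA$. The form $\omega$ is symmetric on letters of odd degree, so
\begin{equation}\label{eq:odd}
M\big(v\,m^+(u)\big)=\omega\big(m^-(v),m^+(u)\big)=\omega\big(m^+(u),m^-(v)\big)=M\big(u\,m^-(v)\big).
\end{equation}
In $(M\nec M)(wz)$, the pair $(u,v)$ is either $(w_2,w_3zw_1)$ or $(w_3zw_1,w_2)$. Apply \eqref{eq:odd} to the terms of the second kind. By \eqref{eq:rot} and \eqref{eq:ham},
\[
(M\nec M)(wz)=\sum M\big(w_3zw_1\,(m^++m^-)(w_2)\big)=M(\hat m(w)\,z)=\omega(m\hat m(w),z).
\]
The claim follows because $\omega$ has zero kernel.
\end{proof}

\subsection{Pre-Calabi-Yau morphisms}

Let $(\MA,M_\MA)$ and $(\MB,M_\MB)$ be $d$-pre-Calabi-Yau categories. Let $F$ be a cochain from $\MA$ to $\MB$ over $F_0$, with $s_{d+1}F$ of degree $0$. Its \emph{legs} are the maps of degree $0$
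\begin{equation}\label{eq:legs}
\varphi_\MA=\pi^++\partial^-F:TL_{\MA\MB}\to L_\MA,
\qquad
\varphi_\MB=\partial^+F+\pi^-:TL_{\MA\MB}\to L_\MB,
\end{equation}
lying over $\id$ and $F_0$ respectively.

The \emph{multinecklace composition} of $F$ and $M_\MA$ is the sum of the diagrams made of a disc $M_\MA$ with a disc $F$ attached to each of its outputs. Root such a diagram at $M_\MA$. Each leg of the root then receives either a letter of $\MA[1]$ or the value of $\partial^-F$ on an arc, so the sum is $\varphi_\MA^*M_\MA$. The \emph{pre composition} is the sum of the diagrams made of a disc $M_\MB$ with a disc $F$ attached to each of its inputs. For the same reason it is $\varphi_\MB^*M_\MB$. A morphism is defined by the equality of these two compositions, which now reads as follows.

\begin{definition}\label{def:morphism}
The pair $(F_0,F)$ is a \emph{$d$-pre-Calabi-Yau morphism} if $\varphi_\MA^*M_\MA=\varphi_\MB^*M_\MB$.
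\end{definition}

\begin{definition}\label{def:comp}
The \emph{composite} of morphisms $F:\MA\to\MB$ and $G:\MB\to\MC$ lies over $G_0F_0$. It is the sum $G\circ F$ of all diagrams of discs $F$ and $G$ in which every output of an $F$ is joined to an input of a $G$, every input of a $G$ is joined to an output of an $F$, and all other legs are free. The \emph{identity} of $\MA$ is the cochain with one input and one output given by $\sigma^{-1}$. This defines the category $\pCY$ of \cite{ktv,lv}.
\end{definition}

The sum is finite on each word. Indeed, every disc $G$ has a free leg, and a disc $F$ with no free leg joins at least two discs $G$ of the tree.

\section{\texorpdfstring{From pre-Calabi-Yau morphisms to $A_\infty$-morphisms}{From pre-Calabi-Yau morphisms to A-infinity-morphisms}}

\subsection{The span of a morphism}\label{sub:span}

Let $F$ be any cochain as in \eqref{eq:legs}. We equip $L_{\MA\MB}$ with the map of degree $1$
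\begin{equation}\label{eq:mF}
m_F=\pi^+m_\MA\hat\varphi_\MA+\pi^-m_\MB\hat\varphi_\MB .
\end{equation}
Since $\pi^+\varphi_\MA=\pi^+$ and $\pi^-\varphi_\MB=\pi^-$, this is the only map for which both legs can have zero defect.

\begin{proposition}\label{prop:span}
The cochain $F$ is a $d$-pre-Calabi-Yau morphism if and only if $D\varphi_\MA=0$ and $D\varphi_\MB=0$. In that case $m_F$ is an $A_\infty$-structure, and so $\varphi_\MA$ and $\varphi_\MB$ are $A_\infty$-morphisms.
\end{proposition}
\begin{proof}
Put $p=m_\MA\hat\varphi_\MA$ and $q=m_\MB\hat\varphi_\MB$. Then $m_F=p^++q^-$, and \eqref{eq:legs} gives
\[
D\varphi_\MA=(\partial^-F)\hat m_F-p^-,\qquad D\varphi_\MB=(\partial^+F)\hat m_F-q^+ .
\]
These maps take values in $\MA^*[d]$ and $\MB[1]$ respectively.

Let $wz$ be a closed word of $L_{\MA\MB}$. We use \eqref{eq:pull} and \eqref{eq:ham}, and then \eqref{eq:legs} and \eqref{eq:partial}. Since $\pi^\pm(w_3zw_1)$ vanishes unless $w_2=w$, we obtain
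\begin{align*}
(\varphi_\MA^*M_\MA)(wz)&=\sum\omega\big(p(w_2),\varphi_\MA(w_3zw_1)\big)
=\sum F\big(w_3zw_1\,p^+(w_2)\big)-\la p^-(w),z^+\ra,\\
(\varphi_\MB^*M_\MB)(wz)&=\sum\omega\big(q(w_2),\varphi_\MB(w_3zw_1)\big)
=\la q^+(w),z^-\ra-\sum F\big(w_3zw_1\,q^-(w_2)\big).
\end{align*}
Subtract the second line from the first. By \eqref{eq:rot}, the two sums involving $F$ combine into $F(\hat m_F(w)\,z)$. Expanding this term by \eqref{eq:partial}, we get
\begin{equation}\label{eq:key}
\boxed{\ (\varphi_\MA^*M_\MA-\varphi_\MB^*M_\MB)(wz)=\la D\varphi_\MA(w),z^+\ra+\la D\varphi_\MB(w),z^-\ra .\ }
\end{equation}
As $z^+$ and $z^-$ are arbitrary and the pairings have zero kernel, this proves the equivalence.

If both defects vanish, Lemma~\ref{lem:defect}(a) and Proposition~\ref{prop:objects} give
\[
m_F\hat m_F=\pi^+m_\MA\hat\varphi_\MA\hat m_F+\pi^-m_\MB\hat\varphi_\MB\hat m_F
=\pi^+m_\MA\hat m_\MA\hat\varphi_\MA+\pi^-m_\MB\hat m_\MB\hat\varphi_\MB=0.\qedhere
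\]
\end{proof}

\subsection{Functoriality}\label{sub:functor}

We recall the target of the functor from \cite{bou}.

\begin{definition}\label{def:hat}
The objects of the partial category $\Ahat$ are the $A_\infty$-categories of the form $\MA\oplus\MA^*[d-1]$. A \emph{hat morphism} $(m,\varphi_\MA,\varphi_\MB)$ over $F_0:\MO_\MA\to\MO_\MB$ is an $A_\infty$-structure $m$ on $L_{\MA\MB}$ with $A_\infty$-morphisms to $L_\MA$ and $L_\MB$ over $\id$ and $F_0$.

Hat morphisms $(m,\varphi_\MA,\varphi_\MB)$ and $(m',\psi_\MB,\psi_\MC)$ are \emph{composable} if there are an $A_\infty$-structure $m''$ on $L_{\MA\MC}$ and $A_\infty$-morphisms $\xi$ and $\eta$, from $L_{\MA\MC}$ to $L_{\MA\MB}$ and $L_{\MB\MC}$, such that $\varphi_\MB\hat\xi=\psi_\MB\hat\eta$. Their composite is then $(m'',\varphi_\MA\hat\xi,\psi_\MC\hat\eta)$. A functor to $\Ahat$ must send composable pairs to composable pairs, and composites to composites.
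\end{definition}

Let $F:\MA\to\MB$ and $G:\MB\to\MC$ be $d$-pre-Calabi-Yau morphisms, and let $H=G\circ F$. We denote the legs of $F$, $G$ and $H$ by $(\varphi_\MA,\varphi_\MB)$, $(\psi_\MB,\psi_\MC)$ and $(\chi_\MA,\chi_\MC)$.

\begin{lemma}\label{lem:trees}
There are maps $\xi:TL_{\MA\MC}\to L_{\MA\MB}$ and $\eta:TL_{\MA\MC}\to L_{\MB\MC}$ of degree $0$, over $\id$ and $F_0$, such that
\[
\pi^+\xi=\pi^+,\qquad \pi^-\eta=\pi^-,\qquad
\varphi_\MB\hat\xi=\psi_\MB\hat\eta,\qquad
\chi_\MA=\varphi_\MA\hat\xi,\qquad \chi_\MC=\psi_\MC\hat\eta .
\]
\end{lemma}
\begin{proof}
A \emph{branch} is a diagram as in Definition~\ref{def:comp}, except that one output of a disc $F$, or one input of a disc $G$, is left open. The free legs of a branch spell a word $w$ of $L_{\MA\MC}$, and evaluation towards the open leg produces a letter. Let $Y(w)\in\MB[1]$ and $Q(w)\in\MB^*[d]$ be the sums of these letters over the branches of the first and second kind. They are finite for the same reason as in Definition~\ref{def:comp}. Set
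\[
\xi=\pi^++Q,\qquad\eta=Y+\pi^-.
\]
Consider the disc that carries the open leg. If it is an $F$, each of its other legs receives a letter of $\MA[1]$ or a branch of the second kind. If it is a $G$, each receives a letter of $\MC^*[d]$ or a branch of the first kind. Hence $Y=(\partial^+F)\hat\xi$ and $Q=(\partial^-G)\hat\eta$, which means that $\varphi_\MB\hat\xi=Y+Q=\psi_\MB\hat\eta$.

Now root each diagram of $H$ at the disc that carries the last letter. The same description gives
\[
H(wa)=F(\hat\xi(w)\,a),\qquad H(wg)=G(\hat\eta(w)\,g)
\]
for letters $a$ of $\MA[1]$ and $g$ of $\MC^*[d]$. Thus $\partial^-H=(\partial^-F)\hat\xi$ and $\partial^+H=(\partial^+G)\hat\eta$. By \eqref{eq:legs}, these are the last two identities.
\end{proof}

\begin{proposition}\label{prop:comp}
With respect to $m_H$, $m_F$ and $m_G$, we have $D\xi=0$ and $D\eta=0$.
\end{proposition}
\begin{proof}
By \eqref{eq:mF} and Lemma~\ref{lem:trees},
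\[
\pi^+D\xi=\pi^+m_H-\pi^+m_F\hat\xi=\pi^+m_\MA\hat\chi_\MA-\pi^+m_\MA\hat\varphi_\MA\hat\xi=0,
\]
and in the same way $\pi^-D\eta=0$. So, for any word $w$, the letter $f=D\xi(w)$ lies in $\MB^*[d]$ and the letter $b=D\eta(w)$ lies in $\MB[1]$.

Assume by induction that both defects vanish on the words shorter than $w$. We have $D\varphi_\MB=0$ and $D\psi_\MB=0$ by Proposition~\ref{prop:span}. Applying Lemma~\ref{lem:defect}(b) to both sides of $\varphi_\MB\hat\xi=\psi_\MB\hat\eta$ therefore gives $\varphi_\MB(f)=\psi_\MB(b)$. By \eqref{eq:legs} and \eqref{eq:triang}, this reads
\[
\partial^+F(f)+f=b .
\]
The component in $\MB^*[d]$ gives $f=0$, and then $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mathcal P(\MA)=(L_\MA,m_\MA)$ and $\mathcal P(F)=(m_F,\varphi_\MA,\varphi_\MB)$. By Propositions~\ref{prop:objects} and~\ref{prop:span}, these are an object and a morphism of $\Ahat$. If $F$ is an identity, then $\partial^\pm F=\pi^\pm$, so $\mathcal P(F)=(m_\MA,\id,\id)$.

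Let $H=G\circ F$. By Proposition~\ref{prop:comp} and Lemma~\ref{lem:defect}(b), the legs $\chi_\MA=\varphi_\MA\hat\xi$ and $\chi_\MC=\psi_\MC\hat\eta$ have zero defect. Proposition~\ref{prop:span} then shows that $H$ is a $d$-pre-Calabi-Yau morphism and that $m_H$ is an $A_\infty$-structure. So $\xi$ and $\eta$ are $A_\infty$-morphisms. By Lemma~\ref{lem:trees}, the triple $(m_H,\xi,\eta)$ makes $\mathcal P(F)$ and $\mathcal P(G)$ composable, with composite $(m_H,\chi_\MA,\chi_\MC)=\mathcal P(G\circ F)$.
\end{proof}

\subsection{Fibre products and strict morphisms}\label{sub:compl}

The composite in Definition~\ref{def:hat} depends on the choice of a triple. The triple used above is the universal one.

\begin{proposition}\label{prop:fibre}
The maps $\xi$ and $\eta$ exhibit $(L_{\MA\MC},m_H)$ as the fibre product of $(L_{\MA\MB},m_F)$ and $(L_{\MB\MC},m_G)$ over $(L_\MB,m_\MB)$, in the category of $A_\infty$-categories and $A_\infty$-morphisms.
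\end{proposition}
\begin{proof}
Let $\alpha$ and $\gamma$ be $A_\infty$-morphisms from $(E,m)$ to $L_{\MA\MB}$ and $L_{\MB\MC}$ such that $\varphi_\MB\hat\alpha=\psi_\MB\hat\gamma$, that is,
\[
\alpha^-=(\partial^-G)\hat\gamma,\qquad \gamma^+=(\partial^+F)\hat\alpha .
\]
A map $\theta$ with $\xi\hat\theta=\alpha$ and $\eta\hat\theta=\gamma$ must be $\theta=\alpha^++\gamma^-$, over the same map on objects as $\alpha$. By \eqref{eq:triang}, the two equations determine first $\alpha^-(w)$ and then $\gamma^+(w)$ from $\alpha^+$, $\gamma^-$ and the values on shorter words. The pair $(\xi\hat\theta,\eta\hat\theta)$ solves the same equations with the same components $\alpha^+$ and $\gamma^-$, so it equals $(\alpha,\gamma)$. Finally, $\pi^+m_H=\pi^+m_F\hat\xi$ gives $\pi^+D\theta=\pi^+D\alpha=0$, and similarly $\pi^-D\theta=\pi^-D\gamma=0$.
\end{proof}

\begin{remark}
The cyclicity obtained in \cite{fh,bou} for strict morphisms follows at once. If $F$ is given by a linear map $\Phi:\MA[1]\to\MB[1]$, its legs are the strict morphisms $\id\oplus\Phi^*$ and $\Phi\oplus\id$. They pull $\omega$ back to the same bilinear form $\omega_\Phi$ on $L_{\MA\MB}$, so they are cyclic morphisms. Moreover,
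\[
\omega_\Phi(m_F(w),z)=\omega\big(m_\MA\hat\varphi_\MA(w),\varphi_\MA(z)\big)=M_\MA(\hat\varphi_\MA(wz))
\]
is a cyclic form, which says that $m_F$ is almost cyclic for $\omega_\Phi$. The further statement of \cite{bou} on almost cyclicity for certain non-strict morphisms is not part of Theorem~\ref{thm:main}, and we do not treat it here.
\end{remark}

\end{document}
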